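\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\oM}{\overline{M}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title[Rigidity of moduli of marked del Pezzo surfaces]{Equivariant birational rigidity of the moduli spaces of marked del Pezzo surfaces}
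\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space $Y(E_n)$ of marked del Pezzo surfaces of degree $9-n$ is a rational variety with an action of the Weyl group $W(E_n)$. For $n=6,7,8$ we prove that its GIT compactification is a terminal Fano variety which is equivariantly birationally superrigid. Thus the equivariant minimal model program has the same end product for every compactification of $Y(E_n)$. For cubic surfaces we prove moreover that every equivariant rational fibration has fibers of general type, and that $W(E_6)$ is a maximal finite subgroup of the Cremona group of rank four. The main step is to show that the equivariant $\alpha$-invariant is at least $2$.
\end{abstract}
\maketitle

\section{Introduction}

For $n=6,7,8$, let $Y=Y(E_n)$ be the moduli space of marked complex del Pezzo surfaces of degree $d=9-n$. It parameterizes $n$ points of $\bP^2$ in general position, so it is rational of dimension $2n-8$. Changing the marking gives Coble's action of $W(E_n)$ on $Y$ \cite{Cob,DO}. We write $W$ for the image of $W(E_n)$ in $\Aut(Y)$, and $W^+$ for the image of the rotation subgroup. Thus $W$ is $W(E_6)$, $W(E_7)/\pm1$ or $W(E_8)/\pm1$, and $W^+$ is the simple group $U_4(2)$, $Sp_6(2)$ or $O_8^+(2)$.

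The space $Y$ has many equivariant compactifications. For cubic surfaces the best known are the GIT moduli space, Naruki's compactification $\oY$ \cite{Nar}, and the stable pair compactification of Hacking, Keel, and Tevelev \cite{HKT}. Schock \cite{Sch} computed the invariant effective and nef cones of the last two, and found the models of $\oY$ defined by invariant divisors. Each further blowup enlarges the invariant Picard group, and could lead to new fibrations or new Fano models.

In this article we consider all equivariant models of $Y$ at once, in all three degrees. Let $\oM=\oM(E_n)$ be the normalization in $\bC(Y)$ of the GIT moduli space of cubic surfaces, of plane quartics, or of Weierstrass equations of degree one del Pezzo surfaces.

Recall that for a finite group $G$, a \emph{$G$-Mori fiber space} is an equivariant contraction $X\to T$ of projective varieties with $\dim T<\dim X$, such that $X$ is terminal, invariant Weil divisors on $X$ are $\bQ$-Cartier, $-K_X$ is relatively ample, and the relative invariant Picard rank is one.

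\begin{theorem}[Theorems \ref{thm:terminal}, \ref{thm:rigid}] \label{thm:rigid_intro}
Let $n\in\{6,7,8\}$, and let $G$ be $W$ or $W^+$.
\begin{enumerate}
\item $\oM$ is a terminal Fano variety with $\rk\Cl(\oM)^G=1$.
\item $\oM$ is $G$-birationally superrigid: every $G$-equivariant birational map from $\oM$ to a $G$-Mori fiber space is an isomorphism.
\item The normalizer of $G$ in the Cremona group $\Bir(Y)\cong\Bir(\bP^{2n-8})$ is $W$.
\end{enumerate}
\end{theorem}

So whichever smooth equivariant projective model of $Y$ one starts from, the equivariant minimal model program with scaling \cite{BCHM} ends at $\oM$. Coble's actions are therefore not birational to the action of $W(E_6)$ on the invariant quadric in $\bP^5$, or to the linear actions of $U_4(2)$ on $\bP^4$ and $Sp_6(2)$ on $\bP^6$. Part (3) implies that the only birational self-map of the unmarked moduli space which lifts to the marked one is the identity.

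For cubic surfaces we obtain more.

\begin{theorem}[Theorem \ref{thm:cubic}] \label{thm:cubic_intro}
Let $n=6$, and let $G$ be $W$ or $W^+$.
\begin{enumerate}
\item The general fiber of a nonconstant $G$-equivariant rational map $Y\dashrightarrow T$ is of general type.
\item Every $G$-equivariant birational map from $\oM$ to a Fano $G$-variety with canonical singularities is an isomorphism.
\item $W(E_6)$ is a maximal finite subgroup of $\Bir(Y)\cong\Bir(\bP^4)$.
\end{enumerate}
\end{theorem}

Both results come from a bound on the singularities of invariant divisors. Let $\alpha_G(\oM)$ be the infimum of the log canonical thresholds of the $G$-invariant effective $\bQ$-divisors $D\sim_{\bQ}-K_{\oM}$.

\begin{theorem}[Theorem \ref{thm:alpha}] \label{thm:alpha_intro}
For $n=6,7,8$ we have $\alpha_W(\oM)\geq\alpha_{W^+}(\oM)\geq2$. Both invariants equal $2$ for $n=6,7$.
\end{theorem}

In particular, by Tian's criterion in the form of \cite{OS,Zhu}, the three moduli spaces are themselves K-polystable Fano varieties. We do not determine $\alpha_W(\oM(E_8))$, and we prove Theorem \ref{thm:cubic_intro} only for $n=6$.

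\subsection{Context}

The birational geometry of a moduli space is usually studied one compactification at a time. For cubic surfaces, see \cite{Sch} and the work of Casalaina-Martin, Grushevsky, and Hulek on cubics with a line \cite{CMGH}. Recent results on $\oM_{0,n}$ show how complicated even one compactification can be: it is not a Mori dream space for $n\geq7$ \cite{Bra}, and the F-conjecture fails for large $n$ \cite{Ale}. Our arguments need no cone computation on any blowup, except for one use of Schock's results in Theorem \ref{thm:cubic_intro}.

The closest predecessors of our theorems are in dimensions two and three. The space $\oM(E_5)$ is the quintic del Pezzo surface, which is $S_5$-superrigid and has $\alpha_{S_5}=2$, see \cite{Che}. Cheltsov and Shramov proved equivariant superrigidity for the Segre cubic and the Burkhardt quartic \cite{CS14}. We follow their strategy of doubling a noncanonical pair, isolating an orbit of minimal log canonical centers, and applying Nadel vanishing \cite{CS14,CS16}.

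In dimensions six and eight one cannot hope to classify the possible centers. Instead we use Coble's covariants, in the root-theoretic form given for $n\leq7$ by Colombo, van Geemen, and Looijenga \cite{CGL}, and their analogue for $E_8$. They bound the discrepancies of $\oM$, and they force a minimal center to be invariant, hence to meet $Y$. For $n=7,8$ we then pass to the vector space of equations, where a degree bound in the style of de Fernex, Ein, and Musta\c{t}\u{a} \cite{dFEM} applies.

\subsection{Outline}

Section \ref{sec:git} describes $\oM$, its divisors, and the linear system of Coble covariants. Section \ref{sec:sing} shows that $\oM$ is terminal. We prove Theorem \ref{thm:alpha_intro} in Section \ref{sec:alpha}, and deduce Theorems \ref{thm:rigid_intro} and \ref{thm:cubic_intro} in Section \ref{sec:rigid}.

\section{The GIT compactification} \label{sec:git}

This section presents $\oM$ as a quotient in two ways. The first uses equations and controls its local structure. The second uses points of $\bP^2$ and controls its divisors.

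\subsection{Equations of del Pezzo surfaces}

Let $V$ be the space of cubic forms in four variables ($n=6$), of ternary quartics ($n=7$), or of pairs $(f_4,f_6)$ of binary forms of degrees $4$ and $6$ ($n=8$). A point $f\in V$ defines a surface $S_f$, with equation
\[
f=0,\qquad w^2=f,\qquad\text{or}\qquad y^2=x^3+f_4(t_0,t_1)x+f_6(t_0,t_1).
\]
We grade $\bC[V]$ as usual for $n=6,7$. For $n=8$ the coefficients of $f_4$ and $f_6$ have degrees $2$ and $3$. An \emph{invariant} is a homogeneous element of $\bC[V]^{\SL_{10-n}}$. Let $\Gamma$ be the image of $\SL_{10-n}\times\bC^*$ in $GL(V)$.

The singular surfaces form an irreducible hypersurface $\Delta=0$. For $n=8$, two singular fibers generically collide in a fiber of type $I_2$ or $II$, which gives, up to a constant,
\begin{equation} \label{eq:disc}
\disc(4f_4^3+27f_6^2)=\Delta\cdot\Res(f_4,f_6)^3
\end{equation}
(cf.\ \cite{Vak}). Let $df$ be a translation-invariant volume form on $V$, and set $\kappa=\deg df-\frac12\deg\Delta$. Table \ref{tab:data} lists the classical numbers we need; the last column is from \cite{Atlas}.

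\begin{table}[htpb]
\centering
\caption{Numerical data.}
\label{tab:data}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$n$ & $\deg df$ & $\deg\Delta$ & $\kappa$ & least positive degree & least index of a proper \\
 & & & & of an invariant & subgroup of $W^+$ \\
\hline\hline
$6$ & $20$ & $32$ & $4$ & $8$ & $27$ \\
$7$ & $15$ & $27$ & $3/2$ & $3$ & $28$ \\
$8$ & $31$ & $60$ & $1$ & $4$ & $120$ \\
\hline
\end{tabular}
\end{table}

\begin{proposition}[\cite{MFK,Mir}] \label{prop:git}
Nodal surfaces are stable. For $n=7,8$, the closed orbits in $V^{ss}$ are the following.
\begin{enumerate}
\item For $n=7$: the stable quartics, which have only $A_1$ and $A_2$ singularities, and the quartics $(xz-ay^2)(xz-by^2)$ with $(a,b)\neq0$. The latter have singularities $2A_3$ or $2A_3+A_1$, unless $a=b$.
\item For $n=8$: the stable pairs, for which $S_f$ has only singularities of type $A$, and the pairs $(at_0^2t_1^2,bt_0^3t_1^3)$ with $(a,b)\neq0$. The latter have singularities $2D_4$, unless $4a^3+27b^2=0$.
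\end{enumerate}
\end{proposition}

We call the orbit with $a=b$, respectively $4a^3+27b^2=0$, the \emph{special orbit}. For $n=7$ it lies in the orbit closure of $(xz-y^2)(xz-y^2+x^2)$, which has an $A_7$ singularity. For $n=8$ it lies in the orbit closure of an equation with a fiber of type $I_4^*$, which has a $D_8$ singularity.

The markings of the smooth surfaces $S_f$, taken modulo the Geiser or Bertini involution if $n=7$ or $8$, form an \'etale $W$-cover of $\{\Delta\neq0\}$. Let $\wV$ be the normalization of $V$ in this cover. There is a good quotient
\[
q:\wV^{ss}\longrightarrow\wV^{ss}/\!\!/\Gamma=\oM.
\]
Suppose $S_f$ has Du Val singularities, with root system $\Phi_f$. There are no local-to-global obstructions to deforming $S_f$ \cite[Proposition 3.1]{HP}. So by Brieskorn's theorem \cite{Bri} there is a smooth map of germs
\begin{equation} \label{eq:versal}
(V,f)\longrightarrow\mathfrak h/W(\Phi_f),
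\end{equation}
where $\mathfrak h$ is the reflection representation, which pulls the discriminant back to $\Delta$. The cover by markings is locally induced by $\mathfrak h\to\mathfrak h/W(\Phi_f)$.

Let $\wV^\circ$ be the locus where $S_f$ is smooth or has one node, and let $\oM^\circ=q(\wV^\circ)$. Both have complements of codimension at least two, so $q$ contracts no divisor. The group $\Gamma$ acts freely on $\wV^\circ$. Indeed, up to the Geiser or Bertini involution, an element of a stabilizer acts trivially on the Picard group of the minimal resolution of $S_f$. It then descends to a projectivity of $\bP^2$ fixing four points in general position. Thus $\wV^\circ\to\oM^\circ$ is a principal bundle and $\oM^\circ$ is smooth.

\begin{proposition} \label{prop:K}
The divisor $H=-K_{\oM}$ is $\bQ$-Cartier and ample. If $m$ is even, an invariant of degree $m\kappa$ cuts out a member of $|mH|$.
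\end{proposition}

\begin{proof}
Put $\Omega=df/\sqrt\Delta$. The cover $\wV\to V$ has ramification index two along $\Delta$, so $\Omega^2$ generates $2K_{\wV}$. If $I$ is an invariant of degree $m\kappa$, then $\Omega^m/I$ is $\Gamma$-invariant. On the principal bundle $\wV^\circ$ we can therefore write
\begin{equation} \label{eq:haar}
\Omega^m/I=\eta^m\wedge q^*\omega_I,
\end{equation}
where $\eta$ is an invariant volume form on $\Gamma$, and $\omega_I$ is a rational $m$-canonical form on $\oM$ with divisor $-\operatorname{div}(I)$. So a multiple of $H$ is the pullback of the GIT polarization under the finite map $\oM\to V^{ss}/\!\!/\Gamma$.
\end{proof}

For cubic surfaces the following facts are known. We write $B_{A_1}$ and $B_{A_2^3}$ for the sums of the $36$ and the $40$ boundary divisors of Naruki's smooth compactification $\oY$, whose boundary has simple normal crossings.

\begin{proposition}[\cite{Nar,AF,vG,CG}] \label{prop:naruki}
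Let $n=6$.
\begin{enumerate}
\item $\oM$ has $40$ singular points, and $\pi:\oY\to\oM$ is their blowup. We have
\[
K_{\oY}=\pi^*K_{\oM}+B_{A_2^3}=\tfrac14(B_{A_2^3}-B_{A_1}).
\]
\item $H$ is very ample and $H^4=27$. Each boundary divisor of $\oM$ is embedded as a Segre cubic in a $\bP^4$, with its usual action of $S_6$.
\end{enumerate}
\end{proposition}

\subsection{Divisors on $\oM$}

We recall the second presentation from \cite{Cob,DO,CGL}. Remove from $(\bP^2)^n$ the pairwise intersections of the diagonals $p_i=p_j$, and blow up what remains of these diagonals. The Picard group of the resulting variety is free on the hyperplane classes $h_i$ and the exceptional divisors $E_{ij}$. Away from codimension two, this variety is a principal $\PGL_3$-bundle over $\oM^\circ$. Hence $\Cl(\oM)$ embeds in its Picard group, and
\begin{equation} \label{eq:H}
H=3\sum h_i-\sum_{i<j}E_{ij}.
\end{equation}
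The sections on $\oM$ of a class $\sum a_ih_i-\sum b_{ij}E_{ij}$ are the $\SL_3$-invariant forms of degree $a_i$ in $p_i$ that vanish to order at least $b_{ij}$ along $p_i=p_j$.

The boundary $B=\oM\setminus Y$ has one component $B_\alpha$ for each positive root $\alpha$, along which $\pm\alpha$ is the vanishing cycle. The reflection $s_\alpha$ fixes $B_\alpha$ pointwise. Write $\alpha=a\ell-\sum m_ie_i$ in the standard basis of the Picard lattice of the surface. If $a=0$, then $B_\alpha$ is one of the $E_{ij}$. If $a=1,2,3$, its equation is the determinant $[ijk]$ of three points, the determinant expressing that six points lie on a conic, or the Jacobian at one point of the net of cubics through the other seven. In every case
\begin{equation} \label{eq:Balpha}
B_\alpha=a\sum m_ih_i-\sum_{i<j}m_im_jE_{ij}.
\end{equation}
Since $Y$ is open in affine space, the $B_\alpha$ generate $\Cl(\oM)$. They are permuted transitively by $W^+$, and $H$ is primitive by \eqref{eq:H}. Therefore
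\begin{equation} \label{eq:rank}
\Cl(\oM)^{W^+}=\bZ H.
\end{equation}

\begin{notation}
A \emph{frame} is a root subsystem of type $3A_2\subset E_6$, $7A_1\subset E_7$, or $8A_1\subset E_8$. For any subsystem $\Phi$ we put $D_\Phi=\sum_{\alpha\in\Phi^+}B_\alpha$. We set $L=H$ for $n=6,7$, and $L=2H$ for $n=8$.
\end{notation}

\begin{lemma} \label{lem:frames}
We have $D_\Phi\sim L$ for every frame $\Phi$. Also $B\sim4H$, $9H$, $30H$ for $n=6,7,8$.
\end{lemma}

\begin{proof}
Suppose $\Phi$ has rank $n$ and all its components have Coxeter number $h$. If $K$ is the canonical class of the surface, then
\[
\sum_{\alpha\in\Phi^+}(\alpha\cdot x)(\alpha\cdot y)=h\left(\frac{(K\cdot x)(K\cdot y)}{d}-x\cdot y\right).
\]
Taking $(x,y)=(\ell,e_i)$ and $(e_i,e_j)$, we get $D_\Phi\sim(h/d)H$ from \eqref{eq:H} and \eqref{eq:Balpha}.
\end{proof}

We let $W(E_n)$ act on $H^0(\oM,kH)$ by the natural action twisted by $\sgn^k$. Then $s_\alpha$ acts trivially on the fiber of $kH$ at a general point of $B_\alpha$. So a section on which $s_\alpha$ acts by $-1$ vanishes along $B_\alpha$.

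\begin{lemma} \label{lem:noinv}
Suppose that $k=1$, or that $n=8$ and $k\in\{2,3\}$. Then no nonzero section of $kH$ is fixed by the rotation subgroup, and no member of $|kH|$ is $W^+$-invariant.
\end{lemma}

\begin{proof}
The rotation subgroup is perfect, so the first claim implies the second. A section fixed by it is a sum of a $W(E_n)$-invariant section and a section transforming by $\sgn$. The latter vanishes on $B$, so it is zero by Lemma \ref{lem:frames}. If $n=7$, the former is zero because $-1\in W(E_7)$ acts as $-1$. If $n=6,8$, then $\Omega$ is defined on $\wV$, and contraction with $\Omega^k$ equivariantly identifies sections of $kH$ with $\SL_{10-n}$-invariant functions of degree $k\kappa$ on $\wV$. So a $W(E_n)$-invariant section is an invariant of degree $k\kappa$, and it is zero by Table \ref{tab:data}.
\end{proof}

\subsection{The Coble linear system}

For $n=6,7$, the sections defining the divisors $D_\Phi$ of the frames are Coble's covariants. They span spaces of dimensions $10$ and $15$, respectively \cite{Cob,DO,CGL}. We need to control the complete linear system, including for $n=8$.

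\begin{proposition} \label{prop:h0}
We have $h^0(\oM,L)=10$ for $n=6$, $h^0(\oM,L)=15$ for $n=7$, and $h^0(\oM,L)<120$ for $n=8$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:noinv}, the representation $H^0(L)$ has no trivial quotient. It is therefore the sum of the images of $1-s_\alpha$ over the simple roots, and so
\begin{equation} \label{eq:sum}
H^0(L)=\sum_{\alpha\text{ simple}}H^0(L-B_\alpha).
\end{equation}
All roots are conjugate, so we may compute the summands with any convenient root.

For $n=6$, take $\alpha=2\ell-e_1-\dots-e_6$. Then $L-B_\alpha=\sum h_i$, whose sections are spanned by the permutations of $[123][456]$. For $n=7$ and the same $\alpha$,
\[
L-B_\alpha=h_1+\dots+h_6+3h_7-E_{17}-\dots-E_{67}.
\]
A section is a multilinear $\SL_2$-invariant of the images of $p_1,\dots,p_6$ in $\bC^3/\langle p_7\rangle$. So the sections are spanned by the products of the form $[127][347][567]$. In both cases these generators are Coble covariants when viewed in $H^0(L)$. By \eqref{eq:sum}, the Coble covariants span $H^0(L)$.

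For $n=8$, take $\alpha=3\ell-e_1-\dots-e_7-2e_8$. Then
\[
L-B_\alpha=3\sum_{i\leq7}h_i-\sum_{i<j\leq7}E_{ij},
\]
whose sections are those of $H$ on $\oM(E_7)$. So each of the eight summands in \eqref{eq:sum} has dimension $15$. The sum is not direct, since two orthogonal simple roots lie in a common frame.
\end{proof}

For $n=7,8$, let $c_j$ be the number of frames containing $j$ given pairwise orthogonal roots. Taking successive orthogonal complements gives
\begin{equation} \label{eq:cj}
\begin{aligned}
n=7:&\quad c_0=135,\ c_1=15,\ c_2=3;\\
n=8:&\quad c_0=2025,\ c_1=135,\ c_2=15,\ c_3=3,\ c_4\in\{1,3\},\ c_5=1.
\end{aligned}
\end{equation}
For $n=8$, let $\Sigma\subset\oM$ be the set of points given by stable surfaces with an $A_8$ singularity. It is finite by \eqref{eq:versal}. For $n=6,7$, put $\Sigma=\emptyset$.

\begin{proposition} \label{prop:bpf}
On $\oM\setminus\Sigma$, the divisor $L$ is Cartier and is generated by $H^0(\oM,L)$. No point of $\oM\setminus\Sigma$ lies on all the $B_\alpha$.
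\end{proposition}

\begin{proof}
We show that each point $p\notin\Sigma$ lies off $D_\Phi$ for some frame $\Phi$. For $n=6$ this holds because $H$ is very ample and the Coble covariants span its sections. So let $n=7,8$.

Suppose that $\tilde f\in q^{-1}(p)$ lies over a Du Val surface $S_f$; its orbit need not be closed. It determines an embedding $\Phi_f\subset E_n$. By \eqref{eq:versal}, the divisor $\wB_\alpha\subset\wV$ over $B_\alpha$ contains $\tilde f$ exactly when $\alpha\in\Phi_f$. Since $D_\Phi$ is $\bQ$-Cartier and $q$ contracts no divisor, $q^{-1}(D_\Phi)=\bigcup_{\alpha\in\Phi^+}\wB_\alpha$. Hence it suffices to find a frame disjoint from $\Phi_f$. By \eqref{eq:cj}, such a frame exists if $|\Phi_f^+|<c_0/c_1$.

\emph{The case $n=7$.} Here $c_0/c_1=9$. If $f$ is stable, then $\Phi_f$ has components $A_1,A_2$, and rank at most $\dim\oM=6$. So $|\Phi_f^+|<9$ unless $\Phi_f=3A_2$. In that case $|\Phi_f^+|=9$, and some frame contains two of these roots, so fewer than $135$ frames meet $\Phi_f$.

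If the closed orbit is strictly semistable and not special, add $\epsilon x^4$ to the equation in Proposition \ref{prop:git}. This smooths one tacnode and does not change the point of the GIT quotient, so we may assume $|\Phi_f^+|\leq7$.

Over the special orbit we may take $\Phi_f=A_7$, consisting of the roots in which $\ell$ has even coefficient. The seven roots $\ell-e_i-e_j-e_k$ indexed by the lines of a Fano plane give a frame disjoint from it.

\emph{The case $n=8$.} Here $c_0/c_1=15$. A subsystem $D_8$ is disjoint from the frame of half-spin roots given by the rows of the Sylvester Hadamard matrix of order $8$. This covers the strictly semistable points, where we may take $\Phi_f=2D_4\subset D_8$ or $\Phi_f=D_8$.

Let $f$ be stable with $|\Phi_f^+|\geq15$ and $\Phi_f\neq A_8$. By Dynkin's classification \cite[Table 11]{Dyn}, $\Phi_f$ lies in a subsystem of type $D_8$, $A_5+A_2+A_1$, $2A_4$, or $A_7+A_1$. If a subsystem has $N_j$ sets of $j$ pairwise orthogonal positive roots, then by Bonferroni's inequality it is disjoint from at least
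\[
2025-135N_1+15N_2-3N_3+N_4-N_5
\]
frames. Table \ref{tab:frames} shows that this number is positive in the remaining cases.
\end{proof}

\begin{table}[htpb]
\centering
\caption{Frames of $E_8$ avoiding a subsystem.}
\label{tab:frames}
\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
Subsystem & $N_1$ & $N_2$ & $N_3$ & $N_4$ & $N_5$ & Lower bound \\
\hline\hline
$A_5+A_2+A_1$ & $19$ & $108$ & $240$ & $195$ & $45$ & $510$ \\
$2A_4$ & $20$ & $130$ & $300$ & $225$ & $0$ & $600$ \\
$A_7+A_1$ & $29$ & $238$ & $630$ & $525$ & $105$ & $210$ \\
\hline
\end{tabular}
\end{table}

\begin{lemma} \label{lem:A8}
Let $n=8$ and $p\in\Sigma$. Then $\oM$ is analytically isomorphic at $p$ to the quotient of $\bC^8$ by a group of scalars of order at most $3$. For some $k\in\{2,3\}$, the sheaf $\cO(kH)$ has a $W$-invariant generator near the orbit $Wp$.
\end{lemma}

\begin{proof}
Let $\tilde f$ lie over $p$. The singular fibers of $f$ are $I_9,I_1,I_1,I_1$ \cite{MP}. Since $f_4,f_6\neq0$, the finite stabilizer $\Gamma_f$ embeds in $\PGL_2$. It fixes one point of $\bP^1$ and permutes three others, so it is cyclic of order at most $3$.

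By \eqref{eq:versal}, $\wV$ is smooth at $\tilde f$, and the normal space to the orbit is the reflection representation of $W(A_8)$. The group $\Gamma_{\tilde f}\subset\Gamma_f$ commutes with $W(A_8)$, so it acts on this space by scalars. Luna's slice theorem gives the first claim.

Choose $k\in\{2,3\}$ divisible by $|\Gamma_f|$. The character of degree $k$ of $\Gamma=\PGL_2\times\bC^*$ is trivial on $\Gamma_f$. So there is an $\SL_2$-invariant rational function of degree $k$ on $V$ which is regular and nonzero at $f$. As in the proof of Lemma \ref{lem:noinv}, it gives the required generator.
\end{proof}

\section{Singularities of $\oM$} \label{sec:sing}

We write $A(v)$ for the log discrepancy, that is, the discrepancy plus one, of a prime divisor $v$ over $\oM$. In this section we bound $A(v)$ from below in terms of $v(B)$, and then estimate $v(B)$ by counting frames.

\subsection{The log canonical threshold of the boundary}

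\begin{lemma} \label{lem:descent}
Let $p\in\oM$, let $f\in V^{ss}$ represent the corresponding closed orbit, and let $\gamma\geq0$ be rational. If $(V,\frac{1+\gamma}{2}\Delta)$ is log canonical at $f$, then $(\oM,\gamma B)$ is log canonical at $p$.
\end{lemma}

\begin{proof}
By the Hurwitz formula, $(\wV,\gamma q^*B)$ is log canonical along the closed orbit over $p$. Its non-log canonical locus is closed and $\Gamma$-invariant. So the pair is log canonical over a neighborhood $U$ of $p$, and we may assume that some invariant $I$ as in \eqref{eq:haar} does not vanish on $U$.

Let $E$ be a prime divisor on a resolution $U'$ of $U$. Good quotients commute with base change and send closed invariant sets to closed sets. So the closure of the generic fiber in $U'\times_{\oM}\wV^{ss}$ surjects onto $U'$. Cutting it down and resolving, we obtain a smooth variety $T$, a dominant generically finite map $T\to U'$, a prime divisor $E_T\subset T$ dominating $E$, and a lift $\sigma:T\to q^{-1}(U)$.

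The map $\Gamma\times T\to q^{-1}(U)$, $(g,t)\mapsto g\sigma(t)$, is dominant and generically finite. By \eqref{eq:haar} it pulls $\Omega^m/I$ back to $\eta^m\wedge\omega_I|_T$. Under a generically finite map, log discrepancies are multiplied by ramification indices. Hence the log discrepancy of $(U,\gamma B)$ along $E$ is a positive multiple of that of $(\wV,\gamma q^*B)$ along the divisor induced by $\Gamma\times E_T$, and so it is nonnegative.
\end{proof}

\begin{notation}
Let $n=7,8$ and $p\in\oM\setminus\oM^\circ$, and let $f$ represent the corresponding closed orbit. We choose a subsystem $\Psi_p\subset E_n$ as follows.
\begin{enumerate}
\item If the orbit is special, $\Psi_p$ is the system $A_7$ or $D_8$ of a point of $q^{-1}(p)$.
\item If $S_f$ is nodal, $\Psi_p$ is a subsystem $2A_1\subset\Phi_f$.
\item Otherwise, $\Psi_p$ is a component of $\Phi_f$ with the largest Coxeter number.
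\end{enumerate}
In each case $p\in B_\alpha$ for all $\alpha\in\Psi_p^+$.
\end{notation}

\begin{proposition} \label{prop:lctB}
If $h$ is the Coxeter number of the components of $\Psi_p$, then $(\oM,\frac2hB)$ is log canonical at $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:descent} we must show that $\Delta$ has log canonical threshold at least $\frac12+\frac1h$ at $f$. The threshold of an irreducible ADE reflection arrangement is the minimum of $\rk\Phi/|\Phi^+|$ over its irreducible parabolic subsystems $\Phi$, which is $2/h$. So its discriminant has threshold $\frac12+\frac1h$. By \eqref{eq:versal}, this settles every orbit except the special one.

At the special orbit we restrict $\Delta$ to a transversal slice and use two standard facts \cite[Section 8]{Kol}. The threshold of a function is at least that of its leading form with respect to positive weights. Also, if $F$ is weighted homogeneous and $cF$ is log canonical away from the origin, then it is log canonical everywhere provided $c\deg F$ is at most the sum of the weights.

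Let $n=7$ and $f=C^2$. The tangent space to the orbit consists of the multiples of $C$, so restriction to the conic $C=0$ identifies a slice with the space $\bC^9$ of binary octics. The multiplicity of $\Delta$ at $C^2$ is $14$ \cite{AC}, and its leading form depends only on the restriction to the conic. This leading form vanishes at any quartic $g$ that is singular at a point of the conic, since then every $C^2+sg$ is singular. Each octic with a double root is the restriction of such a $g$. The leading form is therefore the discriminant of binary octics, which has degree $14$. Away from the origin, this is locally a product of discriminants of types $A_k$ with $k\leq7$, in separate variables. As $\frac58\cdot14<9$, the threshold is at least $\frac58=\frac12+\frac18$.

Let $n=8$, and put $u=t_0t_1$. A transversal slice is
\[
y^2=x^3+ux^2+b_4x+b_6,\qquad b_4=at_0^4+a't_1^4,\quad b_6\in\Sym^6\bC^2,
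\]
for which $f_4=b_4-\frac13u^2$ and $f_6=b_6-\frac13ub_4+\frac2{27}u^3$. Put $P=b_4^2-4ub_6$, and replace $(b_4,b_6)$ by $(sb_4,s^2b_6)$. The discriminant of the cubic in $x$ becomes
\[
s^2\bigl(u^2P+s(18ub_4b_6-4b_4^3)-27s^2b_6^2\bigr).
\]
Take $b_4,b_6$ general and let $s\to0$. Eight roots tend to the roots of $P$, two satisfy $(t_1/t_0)^2\approx4sa$, and two satisfy $(t_0/t_1)^2\approx4sa'$. So, up to a constant, the left side of \eqref{eq:disc} has leading term $s^{46}(aa')^9\disc P$. The roots of $f_4$ satisfy $(t_1/t_0)^2\approx3sa$ or $(t_0/t_1)^2\approx3sa'$, and evaluating $f_6$ at them shows that $\Res(f_4,f_6)$ has leading term $s^6(aa')^3$. Hence the leading form of $\Delta$ is $\disc P$, of weighted degree $28$.

As coordinates on the slice we can take $a,a'$, of weight $1$, and the seven middle coefficients of $P$, of weight $2$. The two extreme coefficients of $P$ are $a^2$ and $a'^2$. Near a nonzero $P$, a cluster of $k$ roots therefore contributes a discriminant of type $D_k$ if it is at $0$ or $\infty$, and of type $A_{k-1}$ otherwise. Here $k\leq8$, so all Coxeter numbers are at most $14$. Since $\frac47\cdot28=16$ is the sum of the weights, the threshold is at least $\frac47=\frac12+\frac1{14}$.
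\end{proof}

\subsection{Discrepancies}

\begin{theorem} \label{thm:terminal}
Every exceptional prime divisor $v$ over $\oM$ has $A(v)\geq2$. In particular $\oM$ is a terminal Fano variety, and $\oM\to\operatorname{Spec}\bC$ is a $G$-Mori fiber space for $G=W,W^+$.
\end{theorem}

\begin{proof}
The second sentence follows from the first, Proposition \ref{prop:K}, and \eqref{eq:rank}. For $n=6$ the first sentence follows from Proposition \ref{prop:naruki}(1).

Let $n=7,8$, and let $p$ be a general point of the center of $v$. If $p\in\oM^\circ$, then $\oM$ is smooth at $p$ and the claim is clear. If $p\in\Sigma$, then $A(v)\geq8/3$ by Lemma \ref{lem:A8}.

Otherwise $L$ is Cartier at $p$ by Proposition \ref{prop:bpf}. Hence $A(v)\in\bZ$ for $n=7$, and $A(v)\in\frac12\bZ$ for $n=8$. Also $v(D_\Phi)\geq1$ for every frame $\Phi$ that meets $\Psi_p$.

Let $N=|\Psi_p^+|$, and let $N'$ be the number of positive roots of $\Psi_p$ orthogonal to a given one. Summing over all frames,
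\[
\sum_\Phi|\Phi\cap\Psi_p^+|=Nc_1,\qquad\sum_\Phi|\Phi\cap\Psi_p^+|^2=Nc_1+NN'c_2.
\]
By the Cauchy--Schwarz inequality, at least $Nc_1^2/(c_1+N'c_2)$ frames meet $\Psi_p$. We have $\sum_\Phi D_\Phi=c_1B$ and $2N/h=\rk\Psi_p$. So Proposition \ref{prop:lctB} gives
\[
A(v)\geq\frac2h\,v(B)\geq\frac{\rk\Psi_p}{1+N'c_2/c_1}.
\]
Table \ref{tab:disc} lists this bound for all the systems allowed by Proposition \ref{prop:git}. It always exceeds $1$ for $n=7$, and $3/2$ for $n=8$. Thus $A(v)\geq2$.
\end{proof}

\begin{table}[htpb]
\centering
\caption{Lower bounds for log discrepancies.}
\label{tab:disc}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$\Psi_p$ & $2A_1$ & $A_2$ & $A_3$ & $A_4$ & $A_5$ & $A_6$ & $A_7$ & $D_4$ & $D_8$ \\
\hline\hline
$N'$ & $1$ & $0$ & $1$ & $3$ & $6$ & $10$ & $15$ & $3$ & $31$ \\
$n=7$ & $5/3$ & $2$ & $5/2$ & & & & $7/4$ & & \\
$n=8$ & $9/5$ & $2$ & $27/10$ & $3$ & $3$ & $54/19$ & $21/8$ & $3$ & $9/5$ \\
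\hline
\end{tabular}
\end{table}

\section{The equivariant $\alpha$-invariant of $\oM$} \label{sec:alpha}

We first prove two lemmas which exclude invariant log canonical centers meeting $Y$. We then reduce Theorem \ref{thm:alpha_intro} to them.

\subsection{Invariant subvarieties}

\begin{lemma} \label{lem:interior}
Let $n=7,8$, let $D\sim_{\bQ}H$ be an effective $W^+$-invariant $\bQ$-divisor, and let $0<c<2$ be rational. Then $(\oM,cD)$ is klt along $Y$.
\end{lemma}

\begin{proof}
Put $D'=cD$ for $n=7$, and $D'=c(D+s_\alpha D)$ for $n=8$. Then $D'\geq cD$ is $W$-invariant. By Proposition \ref{prop:K}, $q^*D'$ is the pullback of a $\Gamma$-invariant $\bQ$-divisor $F$ on $V$. Its degree is $3c/2<3$ for $n=7$, and its weighted degree is $2c<4$ for $n=8$. In both cases its ordinary degree is less than $3$. Since $\wV\to V$ is \'etale and $q$ is smooth over $Y$, it suffices to show that $(V,F)$ is klt.

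Suppose not, and let $T$ be a component of the non-klt locus, of codimension $e$. It is invariant because $\Gamma$ is connected. If $e=1$, then $T$ is defined by an invariant of degree at most that of $F$, contrary to Table \ref{tab:data}. So $e\geq2$.

Restrict $F$ to a general affine $e$-plane, and take the closure in $\bP^e$. The zero locus of its multiplier ideal $\mathcal J$ has at least $\deg T$ isolated points. Nadel vanishing gives $H^1(\bP^e,\mathcal J(2-e))=0$, so
\[
\deg T\leq h^0(\bP^e,\cO(2-e)).
\]
Thus $e=2$ and $T$ is a linear subspace. But $V$ has no subrepresentation of codimension two.
\end{proof}

\begin{lemma} \label{lem:surfaces}
Let $n=6$, and let $Z\subset\oM$ be a $W^+$-invariant surface, possibly reducible, with no component in $B$. Then $H^2\cdot Z\geq54$.
\end{lemma}

\begin{proof}
Since $\oM$ has isolated singularities, the effective one-cycle $B\cdot Z$ is the sum of the $36$ cycles $B_\alpha\cdot Z$. These have equal degrees, and $B\sim4H$. So each has degree $(H^2\cdot Z)/9$.

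If $H^2\cdot Z<54$, we get an $A_6$-invariant curve of degree at most $5$ on the Segre cubic. (Here $A_6$ is the alternating group.) It has at most five components, so each is invariant. As $A_6$ acts irreducibly on $\bP^4$, each component spans $\bP^4$ and carries a faithful action. But a nondegenerate curve of degree at most $5$ in $\bP^4$ has geometric genus at most one, and $A_6$ cannot act faithfully on it.
\end{proof}

\subsection{Minimal log canonical centers}

\begin{theorem} \label{thm:alpha}
If $D\sim_{\bQ}H$ is an effective $W^+$-invariant $\bQ$-divisor, then $(\oM,2D)$ is log canonical. For $n=6,7$ the constant $2$ is optimal, even among $W$-invariant divisors.
\end{theorem}

\begin{proof}
For $n=6,7$, the invariant of least degree defines a $W$-invariant member of $|2H|$. This proves optimality.

Suppose that $D$ has log canonical threshold $c<2$. Let $Z$ be a minimal log canonical center of $(\oM,cD)$, with $W^+$-orbit $Z_1,\dots,Z_r$. The $Z_i$ are pairwise disjoint \cite{Kaw97}. They are not divisors, since otherwise $\sum Z_i\leq cD$ would lie in $|H|$ by \eqref{eq:rank}, contrary to Lemma \ref{lem:noinv}.

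By equivariant tie-breaking \cite[Lemma 2.8]{CS11}, there is an effective $\Theta\sim_{\bQ}c'H$ with $c'<2$ such that $(\oM,\Theta)$ is log canonical and its log canonical centers are exactly the $Z_i$. Let $\rho:X\to\oM$ be a log resolution. For $k\geq1$, put
\[
\cF_k=\rho_*\cO_X\bigl(K_X+\lceil\rho^*(kH-K_{\oM}-\Theta)\rceil\bigr)\subset\cO(kH).
\]
This sheaf equals $\cO(kH)$ away from $\bigcup Z_i$. Where $kH$ is Cartier, it is the subsheaf of sections vanishing on $\bigcup Z_i$. As $k+1-c'>0$, Kawamata--Viehweg vanishing gives
\begin{equation} \label{eq:nadel}
H^i(\oM,\cF_k)=0\qquad\text{for }i>0,\ k\geq1.
\end{equation}
In particular $H^0(\oM,kH)$ surjects onto the sections of $\cO(kH)/\cF_k$.

\emph{Step 1: $Z$ is not a point of $\Sigma$.} Otherwise, take $k$ as in Lemma \ref{lem:A8}. The invariant generator gives a nonzero $W^+$-invariant section of $\cO(kH)/\cF_k$. Lifting it and averaging contradicts Lemma \ref{lem:noinv}.

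\emph{Step 2: $Z$ is $W^+$-invariant and meets $Y$.} Write $L=kH$. The sheaf $\cO(L)/\cF_k$ is a direct sum of $r$ sheaves, supported on the $Z_i$. By Step 1 and Proposition \ref{prop:bpf}, each summand has a nonzero section. Hence $r\leq h^0(\oM,L)$. By Proposition \ref{prop:h0} and Table \ref{tab:data}, this is less than the index of any proper subgroup of $W^+$. So $r=1$.

If $Z$ were contained in one $B_\alpha$, it would then be contained in all of them, contrary to Proposition \ref{prop:bpf}. So $Z$ meets $Y$. For $n=7,8$ this contradicts Lemma \ref{lem:interior}.

\emph{Step 3: the case $n=6$.} The group $W^+$ has no fixed point on $\oM$. Indeed, a fixed point would give an invariant hyperplane in $H^0(H)$, and so an invariant line, contrary to Lemma \ref{lem:noinv}. Thus $Z$ is a curve or a surface, and the simple group $W^+$ acts faithfully on it.

By Kawamata's subadjunction theorem \cite{Kaw98}, $Z$ is normal, and for small $\epsilon>0$ there is an effective $\Theta_Z$ with $K_Z+\Theta_Z\sim_{\bQ}(c'-1+\epsilon)H|_Z$. So if $\delta$ is the degree of $Z$, then
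\begin{equation} \label{eq:subadj}
K_Z\cdot H^{\dim Z-1}<\delta.
\end{equation}
By \eqref{eq:nadel} and the vanishing of the higher cohomology of $kH$ on $\oM$, we also have
\[
\chi(Z,kH)=h^0(Z,kH)\leq h^0(\oM,kH)\qquad\text{for }k\geq1.
\]

If $Z$ is a curve of genus $g$, then $2g-2<\delta$ and $\delta+1-g\leq10$, so $g\leq10$. A simple group of order $25920$ cannot act faithfully on such a curve: this is clear for $g\leq1$, and otherwise follows from the Hurwitz bound.

So $Z$ is a surface. By Serre duality, $\chi(\oM,kH)$ is a polynomial in $k(k+1)$. It is determined by $\chi(\cO)=1$, $h^0(H)=10$ and $H^4=27$:
\[
\chi(\oM,kH)=1+\tfrac94k(k+1)+\tfrac98k^2(k+1)^2.
\]
Thus $h^0(\oM,2H)=55$. Riemann--Roch on $Z$ and \eqref{eq:subadj} give
\[
\delta<\tfrac32\delta-\tfrac12K_Z\cdot H=h^0(Z,2H)-h^0(Z,H)\leq54.
\]
This contradicts Lemma \ref{lem:surfaces}.
\end{proof}

\section{Equivariant birational models of $Y(E_n)$} \label{sec:rigid}

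We now apply the two bounds to mobile linear systems, meaning systems of positive dimension without fixed components. Throughout, $G$ is $W$ or $W^+$. By \eqref{eq:rank}, a $G$-invariant mobile system $\cM$ on $\oM$ lies in $|mH|$ for some $m\geq1$. Apply Theorem \ref{thm:alpha} to the average of the $G$-translates of a member of $\cM$. Together with Theorem \ref{thm:terminal}, this gives
\begin{equation} \label{eq:main}
\frac{v(\cM)}m\leq\frac{A(v)}2\leq A(v)-1
\end{equation}
for every exceptional prime divisor $v$ over $\oM$. In other words, $(\oM,\frac1m\cM)$ is canonical.

\subsection{Superrigidity}

\begin{lemma} \label{lem:units}
An automorphism $\phi$ of $\oM$ which preserves every $B_\alpha$ is the identity.
\end{lemma}

\begin{proof}
Such an automorphism multiplies each unit on $Y$ by a constant. Put $p_1,\dots,p_4$ in standard position, and let $u$ be an affine coordinate of one of the other points. Both $u$ and $1-u$ are units, so $\phi^*u=au$ and $1-au=b(1-u)$ for constants $a,b$. Thus $a=1$. These coordinates generate $\bC(Y)$.
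\end{proof}

\begin{theorem} \label{thm:rigid}
For $n=6,7,8$, the variety $\oM$ is $G$-birationally superrigid, and the normalizer of $G$ in $\Bir(Y)$ is $W$.
\end{theorem}

\begin{proof}
Suppose that a $G$-equivariant birational map from $\oM$ to a $G$-Mori fiber space is not an isomorphism. The equivariant Noether--Fano inequality \cite[Chapter 3]{CS16} then gives a $G$-invariant mobile system $\cM\subset|mH|$ such that $(\oM,\frac1m\cM)$ is not canonical. This contradicts \eqref{eq:main}.

Let $\phi\in\Bir(Y)$ normalize $G$, and hence $W^+$. By superrigidity, $\phi\in\Aut(\oM)$. By \eqref{eq:Balpha}, sending $\alpha^2$ to $B_\alpha$ identifies $\Cl(\oM)_{\bQ}$ with the symmetric square of the reflection representation. So $\Cl(\oM)_{\bQ}=\bQ H\oplus U$, where $U$ is an absolutely irreducible representation of $W^+$ of dimension $20$, $27$, or $35$.

Every automorphism of $W^+$ preserving the isomorphism class of $U$ is induced by $W$ \cite{Atlas}. For $n=8$, this is because triality permutes the three characters of degree $35$. After multiplying by an element of $W$, we may thus assume that $\phi$ centralizes $W^+$. It then acts on $U$ by $\pm1$.

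Suppose the sign is $-1$. Then $B_\alpha+\phi(B_\alpha)$ is twice the average of the boundary classes, which is $\frac4{nd}H$. This has degree $12/(nd)<2$ in $p_1$. But $B_\alpha$ alone has degree $2$ in $p_1$ for $\alpha=2\ell-e_1-\dots-e_6$, a contradiction.

So $\phi$ acts trivially on $\Cl(\oM)$. The divisor $E_{12}$, and hence each $B_\alpha$, is the only effective divisor in its class. By Lemma \ref{lem:units}, $\phi$ is the identity.
\end{proof}

\subsection{Marked cubic surfaces}

From now on $n=6$. We use two results of Schock \cite[Theorems 1.1 and 1.3]{Sch}. The invariant effective cone of $\oY$ is spanned by $B_{A_1}$ and $B_{A_2^3}$, and $B_{A_1}$ is its own stable base locus.

\begin{proposition} \label{prop:strict}
For every $G$-invariant mobile system $\cM\subset|mH|$, the pair $(\oM,\frac1m\cM)$ is terminal.
\end{proposition}

\begin{proof}
Otherwise both inequalities in \eqref{eq:main} are equalities for some $v$, so $A(v)=2$ and $v(\cM)=m$. By Proposition \ref{prop:naruki}(1), either $v$ is a component of $B_{A_2^3}$, or it is the exceptional divisor of the blowup of a surface in $\oM$.

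In the first case, $\cM$ has multiplicity $m$ along all $40$ components of $B_{A_2^3}$, since $W^+$ permutes them transitively. Then $\pi^*H-B_{A_2^3}=\frac14(B_{A_1}-B_{A_2^3})$ lies in the invariant effective cone, contrary to Schock's theorem.

In the second case, let $Z$ be the union of the $W^+$-translates of the surface. Intersecting two general members of $\cM$ gives $m^2(H^2\cdot Z)\leq27m^2$. By Lemma \ref{lem:surfaces}, $Z\subset B$. Each component of $Z$ lies on exactly one $B_\alpha$, or on exactly two, for orthogonal roots. The group $W^+$ is transitive on the $36$ boundary divisors and on the $270$ such pairs. So $Z$ has at least $36$ components, contrary to $H^2\cdot Z\leq27$.
\end{proof}

\begin{theorem} \label{thm:cubic}
Let $n=6$.
\begin{enumerate}
\item Every component of the general fiber of a nonconstant $G$-equivariant rational map $Y\dashrightarrow T$ is of general type.
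\item Every $G$-equivariant birational map from $\oM$ to a Fano $G$-variety $T$ with canonical singularities is an isomorphism.
\item $\Aut(\oM)=W(E_6)$, and this is a maximal finite subgroup of $\Bir(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1) we may assume that the map is dominant and that $T$ is a projective $G$-variety. Choose an invariant very ample system on $T$; in (2), take it to be $|-m'K_T|$. Let $\cM\subset|mH|$ be its transform on $\oM$. Take a resolution $\rho:X\to\oM$ on which the map becomes a morphism $\psi:X\to T$, and let $N$ be the pullback to $X$ of the very ample class. By Proposition \ref{prop:strict}, for all rational $\lambda$ near $1/m$ we have
\begin{equation} \label{eq:adjoint}
K_X+\lambda N\sim_{\bQ}(\lambda m-1)\rho^*H+E_\lambda,
\end{equation}
where $E_\lambda$ is effective and $\rho$-exceptional.

(1) For $\lambda$ slightly larger than $1/m$, the divisor $K_X+\lambda N$ is big. So is its restriction to a general fiber of $\psi$, which is the canonical class of that fiber.

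(2) By \eqref{eq:adjoint}, $K_X+\lambda N$ is big exactly when $\lambda>1/m$. Since $T$ is canonical, this divisor is also the sum of $(\lambda m'-1)\psi^*(-K_T)$ and an effective $\psi$-exceptional divisor. Hence $m=m'$. For $\lambda$ slightly larger than $1/m$, both $\rho$ and $\psi$ are then the morphism to the Proj of the section ring of $K_X+\lambda N$.

(3) An automorphism $\phi$ of $\oM$ lifts to the blowup $\oY$. It preserves $B_{A_2^3}$ and $K_{\oY}$, hence the class $B_{A_2^3}-4K_{\oY}$. By Schock's theorem, $B_{A_1}$ is the only effective divisor in this class. So $\phi$ permutes the boundary divisors of $\oY$ of each type.

Two $A_1$ divisors meet exactly when their roots are orthogonal. An $A_1$ divisor meets an $A_2^3$ divisor exactly when its root lies in that subsystem \cite{Nar}. Thus $\phi$ permutes the reflections of $W(E_6)$, preserving commuting pairs and $A_2$ triples. This permutation extends to an automorphism of $W(E_6)$, and all such automorphisms are inner. By Lemma \ref{lem:units}, $\phi\in W(E_6)$.

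Finally, let $G'\subset\Bir(Y)$ be a finite group containing $W(E_6)$. Regularize its action on a smooth projective model, and run the $G'$-equivariant minimal model program \cite{BCHM}. Since $Y$ is rational, we reach a $G'$-Mori fiber space. Its base is a point by (1), so it is $\oM$ by (2). Hence $G'\subset\Aut(\oM)=W(E_6)$.
\end{proof}

\end{document}
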